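\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\kk}{\mathbb K}
\newcommand{\dd}{\mathbb D}
\newcommand{\la}{\lambda}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
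\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\JT}{JT}

\begin{document}
\title[Koszul homology and functional calculus]{Koszul homology under the holomorphic functional calculus: sharp bounds and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commuting $n$-tuple of bounded operators on a Banach space and let $g$ be a holomorphic map from its Taylor spectrum to $\cc^m$. The local index theorem of Kaad and Nest gives the Euler characteristic of the Koszul homology of $g(A)$ at a zero of $g$. We study the individual homology groups and obtain two kinds of results:

1) Morse inequalities which refine the local index theorem for all $m$ and $n$. For $m=n$ they describe exactly which dimensions occur at an isolated zero of given multiplicity.

2) A realization theorem: every germ of a holomorphic complex of matrices of length $n$ on $\cc^n$ is equivalent to the Koszul complex of a commuting $n$-tuple on a Hilbert space.

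As an application we prove a conjecture of Kaad and Nest on local joint torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to determine what the holomorphic functional calculus does to each Koszul homology group of a commuting tuple.

Let $A=(A_1,\ldots,A_n)$ be commuting bounded operators on a complex Banach space $X$, let $g:\Sp(A)\to\cc^m$ be holomorphic near the Taylor spectrum, and put $Z(g):=g^{-1}(0)\cap\Sp(A)$. When $g(A)$ is Fredholm, its Koszul homology $H(g(A),X)$ is the direct sum of the generalized eigenspaces $H(g(A),X)(\la)$, $\la\in Z(g)$, for the action of $A$. The local index $\Ind_\la(g(A))$ is minus the Euler characteristic of the summand at $\la$. For Hilbert spaces, Kaad and Nest \cite{KN15} proved that it vanishes for $m>n$ and that
\begin{equation}\label{eq:KN}
\Ind_\la(g(A))=\deg_\la(g)\cdot\Ind(A-\la)\qquad\text{for }m=n.
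\end{equation}
Here $\deg_\la(g)=\dim\cO_\la/g\cO_\la$, where $\cO_\la$ is the ring of holomorphic germs at $\la$, and the right hand side is read as zero on the boundary of the spectrum. The corresponding global formula is \cite[Theorem 10.3.13]{EP}.

To keep track of every degree we use the polynomials
\[
P_\la(g):=\sum_k\dim H_k(g(A),X)(\la)\,t^k,\qquad
B_\la:=\sum_k\dim H_k(A-\la,X)\,t^k.
\]
For $\mu$ near $\la$ and outside a proper analytic subset, $B_\mu$ takes a constant value, which we call $E_\la$. We write
\[
p\preceq q\quad\Longleftrightarrow\quad q-p\in(1+t)\,\nn_0[t].
\]
This relation implies that $p\le q$ coefficientwise and that $p(-1)=q(-1)$. One always has $E_\la\preceq B_\la$. Our first result contains \eqref{eq:KN} as its value at $t=-1$.

\begin{theorem}\label{t:A}
Suppose that $m=n$, that $g(A)$ is Fredholm, and that $\la\in Z(g)$ is an isolated zero of $g$ in $\cc^n$. Put $d:=\deg_\la(g)$. Then
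\[
B_\la+(d-1)E_\la\ \preceq\ P_\la(g)\ \preceq\ d\,B_\la .
\]
Conversely, let $n,d\ge1$ and let $E,B,P\in\nn_0[t]$ have degree at most $n$, with $B\ne0$, $E\preceq B$ and $B+(d-1)E\preceq P\preceq dB$. Then $(E,B,P)=(E_0,B_0,P_0(g))$ for some commuting $n$-tuple $A$ on a Hilbert space and some symbol $g$ with $\deg_0(g)=d$ and $g(A)$ Fredholm.
\end{theorem}

For general $m$ we need the \emph{local model} $F$ of $A$ at $\la$. This is the minimal complex of finite free $\cO_\la$-modules which is quasi-isomorphic to the Koszul complex of $z-A$ on germs of $X$-valued holomorphic functions. Put
\[
M_\la(g):=\sum_{k}\sum_{\fp}e(g,\cO_\la/\fp)\,\length\big(H_k(F)_\fp\big)\,t^k .
\]
Here $\fp$ runs through the prime ideals of the $m$-dimensional components of the germ of $\Sp(A)$ at $\la$, and $e$ is the Samuel multiplicity. If $\la$ is an isolated zero of $g$ in $\cc^n$, we also put $\Delta_\la(g):=\sum_k\dim H_k(g,\cO_\la)\,t^k$. For $m=n$ this is the constant $\deg_\la(g)$.

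\begin{theorem}\label{t:B}
Let $m$ and $n$ be arbitrary. Suppose that $g(A)$ is Fredholm and that $\la\in Z(g)$.
\begin{enumerate}
\item $M_\la(g)\preceq P_\la(g)$.
\item If $h:\Sp(A)\to\cc^m$ is holomorphic, $h(A)$ is Fredholm, $h(\la)=0$ and $g\cO_\la\subseteq h\cO_\la$, then $P_\la(h)-M_\la(h)\preceq P_\la(g)-M_\la(g)$.
\item $B_\la\preceq(1+t)^{n-m}P_\la(g)$ for $m<n$, and $(1+t)^{m-n}B_\la\preceq P_\la(g)$ for $m>n$.
\item If $\la$ is an isolated zero of $g$ in $\cc^n$, then $\Delta_\la(g)E_\la\preceq P_\la(g)\preceq\Delta_\la(g)B_\la$.
\end{enumerate}
\end{theorem}

The bounds in terms of $B_\la$ survive, one degree at a time, without any Fredholm assumption.

\begin{theorem}\label{t:C}
Suppose that $m\ge n$ and that every point of $Z(g)$ is an isolated zero of $g$ in $\cc^n$. Then $H(g(A),X)=\bigoplus_{\la\in Z(g)}H(g(A),X)(\la)$ and
\[
(1+t)^{m-n}B_\la\le P_\la(g)\le\Delta_\la(g)B_\la
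\]
coefficientwise in $\nn_0\cup\{\infty\}$. In particular, if $m=n$ and $g$ has discrete fibres, then the sets $\Sp_k(A):=\{\mu\mid H_k(A-\mu,X)\ne0\}$ satisfy $\Sp_k(g(A))=g(\Sp_k(A))$ for each $k$.
\end{theorem}

The local model vanishes outside the degrees $0,\ldots,n$, and $H(g(A),X)(\la)\cong H(g,F)$. Our next theorem says that it is subject to no other restriction. It therefore describes, for every $m$, $n$ and $g$, all the graded modules which occur as local Koszul homology.

\begin{theorem}\label{t:D}
Let $F\ne0$ be a complex of finite free $\cO_0$-modules in degrees $0,\ldots,n$ whose differentials vanish at $0\in\cc^n$. Let $g:U\to\cc^m$ be holomorphic on a neighbourhood of $0$, with $g(0)=0$ and $\dim H(g,F)<\infty$. Then there is a commuting $n$-tuple $A$ on a Hilbert space such that $\Sp(A)\subseteq U$, $Z(g)=\{0\}$, $g(A)$ is Fredholm, and the local model of $A$ at $0$ is $F$.
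\end{theorem}

The condition $\dim H(g,F)<\infty$ is necessary, and it is automatic for $g=z$. Theorem \ref{t:D} also yields the multiplicative analogue of \eqref{eq:KN}, which was conjectured by Kaad and Nest in \cite{KN20}. See Theorem \ref{t:torsion}.

Let us compare these results with earlier work. The local model and its behaviour under holomorphic maps come from the sheaf theory of Putinar and Levy, see \cite{Put,Lev89,EP}. The value of Theorem \ref{t:B}(1) at $t=-1$, including the case $m<n$, is in substance Levy's formula \cite[Theorems 2.3 and 2.5]{Lev05}. For a module in place of a complex, Theorem \ref{t:B}(1) is Serre's nonnegativity of partial Euler characteristics \cite[Chapter IV]{Ser}. Nested systems of parameters were studied by Dutta and Roberts \cite{DR}.

Individual homology groups were treated by Fang \cite{Fang} for pairs and by Eschmeier \cite{Esc} in general. They considered powers of the coordinates and recovered the coefficients of $E_\la$ as limits. Coefficientwise estimates of the type $dE_\la\le P_\la(g)\le dB_\la$ for such symbols go back to their work, and our upper bounds are a standard d\'evissage. The main new points are the lower bound in Theorem \ref{t:A} together with the converse, the monotonicity in Theorem \ref{t:B}(2), the lower bound in Theorem \ref{t:C}, and Theorem \ref{t:D}. The construction behind Theorem \ref{t:D} is a several variable counterpart of the linearization of holomorphic operator functions by Gohberg, Kaashoek and Lay \cite{GKL}.

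For $m\ne n$ we do not obtain a purely numerical classification like the one in Theorem \ref{t:A}. In Subsection \ref{ss:BEH} we show that the natural extension of its lower bound to $m>n$ would imply the Buchsbaum--Eisenbud--Horrocks conjecture for cyclic $\cO_0$-modules of finite length.

\medskip

The paper is organized as follows.

Section \ref{s:pre} fixes the notation and states the known results that we use.

Section \ref{s:loc} identifies the local homology of $g(A)$.

The algebraic inequalities are proved in Section \ref{s:def} and applied to operators in Section \ref{s:ineq}.

Section \ref{s:lin} contains the linearization, and Section \ref{s:real} the proof of Theorem \ref{t:D}.

Optimality and joint torsion are treated in Section \ref{s:app}.

\section{Preliminaries}\label{s:pre}
\subsection{Koszul homology}
Complexes are graded homologically. We write $C\simeq C'$ when two complexes are connected by quasi-isomorphisms. A complex is \emph{finite} if it is bounded, vanishes in negative degrees and has finitely generated terms.

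Let $C$ be a complex over a commutative ring $Q$ and let $g\in Q^m$. The Koszul complex is $K(g,C):=K(g,Q)\ot_QC$, its homology is $H(g,C)$, and $g\op h$ denotes the concatenation of two tuples. We use the following standard facts.
\begin{itemize}
\item[(K1)] The functor $K(g,\cdot)$ preserves quasi-isomorphisms, and the ideal $(g)$ annihilates $H(g,C)$. For $a\in GL_m(Q)$ we have $K(ag,C)\cong K(g,C)$. Hence $H(h\op g,C)\cong H(h,C)\ot\Lambda(\cc^m)$ when $Q$ is a $\cc$-algebra and $(g)\subseteq(h)$.
\item[(K2)] If $Q$ is Noetherian and $C$ is bounded with finitely generated homology, then $\Supp H(g,C)=\Supp H(C)\cap V(g)$. (Localize, and apply Nakayama's lemma to the lowest nonzero homology group.)
\item[(K3)] Let $Q$ be a regular local ring whose maximal ideal is minimally generated by $x$. If $C$ vanishes in negative degrees and $H(C)$ is finitely generated, then there is a quasi-isomorphism $G\to C$ with $G$ finite free and $\partial G\subseteq(x)G$. This \emph{minimal model} depends only on the $\simeq$-class of $C$, up to isomorphism, and $\rank G_k=\length H_k(x,C)$.
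\end{itemize}

\subsection{Poincar\'e polynomials}
The relation $\preceq$ is a partial order. It is compatible with sums and with multiplication by elements of $\nn_0[t]$.

\begin{lemma}\label{l:rank}
Let $G$ be a finite free complex over a local domain with residue field $\kappa$. Then $\sum_k\rank H_k(G)\,t^k\preceq\sum_k\dim H_k(G\ot\kappa)\,t^k$.
\end{lemma}
\begin{proof}
The difference equals $(1+t)\sum_k\big(\rank\partial_{k+1}-\rank(\partial_{k+1}\ot\kappa)\big)t^k$.
\end{proof}

\subsection{The sheaf complex of a commuting tuple}
Let $\cO^X$ be the sheaf of holomorphic $X$-valued functions on $\cc^n$. Put $\cK:=K(z-A,\cO^X)$, and write $\cK_\la$ or $\cK_\la(X)$ for its stalk at $\la$. Let $\cD$ be the total complex obtained by replacing $\cO^X$ with its Dolbeault resolution, with the smooth $(0,q)$-forms in degree $-q$. Then $\cK\to\cD$ is a quasi-isomorphism into a bounded complex of fine sheaves.

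Since $K(z-\la,\cO^X_\la)$ resolves $X$, we have
\begin{equation}\label{eq:fibre}
H(z-\la,\cK_\la)\cong H(A-\la,X).
\end{equation}

The next theorem collects known results. See \cite{Tay1} for (1), \cite[Sections 2.5 and 5.1]{EP} for (2), and \cite{Lev89} or \cite[Section 9.4]{EP} for (3).

\begin{theorem}\label{t:known}
\begin{enumerate}
\item The complex $\cK$ is exact outside $\Sp(A)$.
\item For each open set $U\supseteq\Sp(A)$, the homology of $\Gamma(U,\cD)$ is concentrated in degree $0$. The constant functions identify it with $X$, and multiplication by $f\in\cO(U)$ corresponds to $f(A)$.
\item If $A-\la$ is Fredholm, then $H(\cK_\la)$ is finitely generated over $\cO_\la$. The minimal model $F$ of $\cK_\la$, viewed as a complex of holomorphic matrices, satisfies $H(F(\mu))\cong H(A-\mu,X)$ for all $\mu$ near $\la$.
\end{enumerate}
\end{theorem}

The complex $F$ in (3) is the local model. We have
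\[
B_\la=\sum_k\rank F_k\,t^k,\qquad E_\la=\sum_k\rank H_k(F)\,t^k,
\]
and the support of $H(F)$ is the germ of $\Sp(A)$ at $\la$. Lemma \ref{l:rank} gives $E_\la\preceq B_\la$.

We also use the spectral mapping theorem, and the fact that a bounded map which intertwines two tuples intertwines their functional calculi \cite[Theorem 4.8 and Proposition 4.5]{Tay2}.

\section{Localization}\label{s:loc}
\noindent\emph{In this section $g:U\to\cc^m$ is holomorphic on an open set $U\supseteq\Sp(A)$.}
\medskip

The following two statements are versions of results in \cite{Lev89,KN15}. We include the proofs since we need the maps involved.

\begin{prop}\label{p:loc}
If $Z(g)$ is finite, then passage to germs induces an $\cO(U)$-linear isomorphism
$H(g(A),X)\cong\bigoplus_{\la\in Z(g)}H(g,\cK_\la)$.
\end{prop}
\begin{proof}
By Theorem \ref{t:known}(2), the left hand side is the homology of $\Gamma(U,K(g,\cD))$. By Theorem \ref{t:known}(1) and (K1), the complex $K(g,\cD)$ is exact outside $Z(g)$. It therefore maps quasi-isomorphically to the sum of the skyscraper complexes with stalks $K(g,\cD_\la)$, $\la\in Z(g)$. Both complexes are bounded and consist of acyclic sheaves. Hence the induced map on global sections is a quasi-isomorphism.
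\end{proof}

\begin{notation}
We let $X_\la$ denote the localization of the $\cO(\Sp(A))$-module $X$ at the ideal of functions which vanish at $\la$.
\end{notation}

\begin{cor}\label{c:loc}
Suppose that $g(A)$ is Fredholm. Then $Z(g)$ is finite. For each $\la\in Z(g)$ the tuple $A-\la$ is Fredholm, and its local model $F$ satisfies
\[
H(g,X_\la)\cong H(g(A),X)(\la)\cong H(g,\cK_\la)\cong H(g,F).
\]
\end{cor}
\begin{proof}
Let $\la\in Z(g)$. By the spectral mapping theorem, $(A-\la)\op g(A)$ has nonzero Koszul homology. The spectral sequence of the double complex then gives $H(A-\la,H(g(A),X))\ne0$. So $\la$ is a joint eigenvalue of $A$ on a finite dimensional space, and $Z(g)$ is finite.

By Proposition \ref{p:loc}, $H(g,\cK_\la)$ is a finite dimensional $\cO_\la$-module. A function acts on it nilpotently if it vanishes at $\la$, and invertibly otherwise. This identifies it with the generalized eigenspace and with the localization. Finally, $H((z-\la)\op g,\cK_\la)$ is finite dimensional. By (K1) and \eqref{eq:fibre} it is isomorphic to $H(A-\la,X)\ot\Lambda(\cc^m)$, so $A-\la$ is Fredholm.
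\end{proof}

\section{Deformation of the symbol}\label{s:def}
\noindent\emph{In this section $R:=\cO_0$ has maximal ideal $\fm=(z)$, and $\kk:=\cc((s))$.}

\begin{notation}
Let $C$ be a finite complex over a Noetherian local ring, and let $g$ be a tuple in the maximal ideal such that $H(g,C)$ has finite length. By (K2), each $H(g,H_k(C))$ has finite length too. Put
\[
P(g,C):=\sum_k\length H_k(g,C)\,t^k,\qquad M(g,C):=\sum_k\chi(g,H_k(C))\,t^k,
\]
where $\chi(g,N):=P(g,N)(-1)$ for a module $N$. The \emph{defect} is $\delta(g,C):=P(g,C)-M(g,C)$.
\end{notation}

\begin{lemma}\label{l:pos}
If the local ring contains a field, then $0\preceq\delta(g,C)$.
\end{lemma}
\begin{proof}
We may complete the ring and choose a coefficient field $\kappa$. Let $S:=\kappa[[w_1,\ldots,w_m]]$ act by $w\mapsto g$. Each $H_k(C)/gH_k(C)$ is finite dimensional over $\kappa$, so $H_k(C)$ is finitely generated over $S$. Let $G\to C$ be the minimal model over $S$. Then $H(g,C)\cong H(G\ot_S\kappa)$. The same reasoning, applied to the module $H_k(C)$, gives $\chi(g,H_k(C))=\rank_SH_k(G)$. Now apply Lemma \ref{l:rank}.
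\end{proof}

\begin{lemma}\label{l:spec}
Let $C$ be a complex of $\cc[[s]]$-modules, each of the form $V[[s]]$ for a vector space $V$.
\begin{enumerate}
\item $\dim_\kk H_k(C[1/s])\le\dim H_k(C/sC)$ whenever the right hand side is finite.
\item If $C$ vanishes in negative degrees and $\dim H(C/sC)<\infty$, then
\[
\sum_k\dim_\kk H_k(C[1/s])\,t^k\preceq\sum_k\dim H_k(C/sC)\,t^k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The long exact sequence embeds $H_k(C)/sH_k(C)$ in $H_k(C/sC)$. Choose cycles $x_i$ which represent a basis of this quotient. Every cycle has the form $\sum c_ix_i+\partial y+sx'$ with $c_i\in\cc$ and $x'$ a cycle. Iterating and summing $s$-adically, we see that the $x_i$ generate $H_k(C)$ over $\cc[[s]]$. This proves (1). For (2), apply Lemma \ref{l:rank} to the minimal model of $C$ over $\cc[[s]]$.
\end{proof}

\begin{notation}
Put $R':=R[[s]][1/s]$ and $\fn:=\fm R'$, so that $R'/\fn=\kk$. For a finite complex $C$ over $R$, put $C':=C\ot_RR'=C[[s]][1/s]$.
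\end{notation}

The local homomorphism $R\to R'_\fn$ is flat, and $\fm$ generates the maximal ideal of $R'_\fn$. This base change therefore preserves lengths.

The next proposition is the main step. Replacing $g$ by $g+sh$ leaves a copy of $h$ at the origin, and the zeroes which move away have nonnegative defect.

\begin{prop}\label{p:mono}
Let $C$ be a finite complex over $R$, and let $g$ and $h$ be $m$-tuples in $\fm$ with $(g)\subseteq(h)$ and $\dim H(g,C)<\infty$. Then $\delta(h,C)\preceq\delta(g,C)$.
\end{prop}
\begin{proof}
By (K2), $H(h,C)$ is finite dimensional. We may suppose that $H(C)\ne0$. Write $g=ah$ for a square matrix $a$ over $R$, and put $g':=g+sh=(a+s)h$.

Apply Lemma \ref{l:spec} to $K(g',C[[s]])$. It shows that $H(g',C')$ is finite dimensional over $\kk$. Its support thus consists of finitely many maximal ideals $\fq$ of $R'$, each with finite residue degree $\nu_\fq:=[R'/\fq:\kk]$, and it is the direct sum of its localizations at these ideals. The lemma gives
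\begin{equation}\label{eq:split}
\sum_\fq\nu_\fq\,P(g',C'_\fq)\preceq P(g,C).
\end{equation}

The same argument applies to the module $H_k(C)$ in place of $C$. By (K2) no further ideals $\fq$ appear, and by flatness $H_k(C)'_\fq=H_k(C'_\fq)$. Evaluating the resulting relation at $t=-1$, for each $k$, we get
\[
\sum_\fq\nu_\fq\,M(g',C'_\fq)=M(g,C).
\]
We subtract this from \eqref{eq:split}. By (K2), $\fn$ is one of the ideals $\fq$, and $\nu_\fn=1$. Lemma \ref{l:pos}, applied at the other ideals, therefore yields $\delta(g',C'_\fn)\preceq\delta(g,C)$.

Finally, $\det(a(0)+s)$ is a nonzero element of $\kk$, so $a+s$ is invertible over $R'_\fn$. Hence $\delta(g',C'_\fn)=\delta(h,C'_\fn)=\delta(h,C)$.
\end{proof}

Part of this argument needs no finiteness.

\begin{prop}\label{p:inf}
Let $C$ be any bounded complex of $R$-modules, and let $g$ be an $m$-tuple in $\fm$ with $m\ge n$. Put $h:=(z_1,\ldots,z_n,0,\ldots,0)\in R^m$. Then $\dim H_k(h,C)\le\dim H_k(g,C)$ in $\nn_0\cup\{\infty\}$ for each $k$.
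\end{prop}
\begin{proof}
Suppose that $b:=\dim H_k(g,C)$ is finite. Write $g=ah$, and put $g':=(a+s)h$ and $\theta:=\det(a+s)$. By Lemma \ref{l:spec}(1), the space $H_k(g',C[[s]])[1/s]$ has dimension at most $b$ over $\kk$. Inverting the operator $\theta$ on a finite dimensional space produces a quotient of that space. By (K1) the result is isomorphic to
\[
H_k(h,C[[s]])[1/(s\theta)]=H_k(h,C)[[s]][1/(s\theta)].
\]
Since $\fm$ annihilates $H_k(h,C)$, the element $\theta$ acts here as the nonzero polynomial $\det(a(0)+s)$. The displayed space is thus $H_k(h,C)((s))$, whose dimension over $\kk$ is at least $\dim H_k(h,C)$.
\end{proof}

\begin{prop}\label{p:iso}
Suppose that $(g)$ is $\fm$-primary and put $\Delta:=P(g,R)$.
\begin{enumerate}
\item For any bounded complex $C$ of $R$-modules, the coefficientwise inequality
\[
\sum_k\dim H_k(g,C)\,t^k\le\Delta\sum_k\dim H_k(z,C)\,t^k
\]
holds in $\nn_0\cup\{\infty\}$.
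\item For a finite free complex $F$, we have
\[
\Delta\sum_k\rank H_k(F)\,t^k\preceq P(g,F)\preceq\Delta\,P(z,F).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Using truncations and composition series, we can build $K(g,R)$ by exact triangles from shifted copies of $\cc=R/\fm$. The number of copies in degree $j$ is the $j$th coefficient of $\Delta$. Take the derived tensor product with $C$, and note that $\cc\ot^L_RC\simeq K(z,C)$. The long exact sequences give (1).

Suppose that the homology groups in a triangle are finite dimensional. Then the Poincar\'e polynomials of the outer terms add up to that of the middle term plus $(1+t)\sum_kr_kt^k$, where the $r_k$ are the ranks of the connecting maps. This gives the upper bound in (2).

For the lower bound, choose in each differential of $F$ a nonzero minor of the largest possible size. Choose $v\in\cc^n$ such that none of these minors vanishes identically on the line $\cc v$. Let $\widetilde F$ be the complex over $R[[s]]$ obtained by substituting $z+sv$ for $z$, and apply Lemma \ref{l:spec}(2) to $K(g,\widetilde F)$. Modulo $s$ this complex is $K(g,F)$.

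The homology of $K(g,\widetilde F[1/s])$ is annihilated by a power of $\fn$, so it can be computed over $R'_\fn$. Over this ring the chosen minors are units and all larger minors vanish. Thus $\widetilde F$ becomes the sum of a contractible complex and a free complex with zero differential and with ranks $\rank H_k(F)$. The Poincar\'e polynomial over $\kk$ is therefore $\Delta\sum_k\rank H_k(F)\,t^k$.
\end{proof}

\section{The local inequalities}\label{s:ineq}
\noindent\emph{In the following proofs we translate $\la$ to the origin.}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $F$ be the local model. By Corollary \ref{c:loc} we have $P_\la(g)=P(g,F)$, and the support of $H(F)$ has dimension at most $m$ by (K2). Serre's theorem \cite[Chapters IV and V]{Ser} states that
\[
\chi(g,N)=\sum_{\dim R/\fp=m}e(g,R/\fp)\length(N_\fp)
\]
for every finitely generated module $N$ with $N/gN$ of finite length, where $\fp$ runs through the support of $N$. Hence $M_\la(g)=M(g,F)$.

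Statements (1), (2) and (4) are now Lemma \ref{l:pos}, Proposition \ref{p:mono} and Proposition \ref{p:iso}(2).

For (3), add zeroes to the shorter of the tuples $g$ and $z$ until they have the same length. Each added zero multiplies the Poincar\'e polynomial by $1+t$. The common length exceeds the dimension of the support of $H(F)$, so both polynomials $M$ vanish. Proposition \ref{p:mono} gives the claim.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{t:A}]
The tuple $g$ is a regular sequence in $R$. Hence $\Delta_\la(g)=d$ and $M(g,F)=dE_\la$. Also $M(z,F)=E_\la$. Proposition \ref{p:mono} with $h=z$ gives
\[
B_\la-E_\la\preceq P_\la(g)-dE_\la .
\]
The upper bound is part of Theorem \ref{t:B}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
The set $Z(g)$ is compact and discrete, so Proposition \ref{p:loc} applies. The summand $H(g,\cK_\la)$ is annihilated by $(g)$, hence by a power of the maximal ideal of $\cO_\la$. It is therefore the generalized eigenspace at $\la$. The inequalities follow from \eqref{eq:fibre} and from Propositions \ref{p:inf} and \ref{p:iso}(1) with $C=\cK_\la$. For the last assertion, apply them to $g-\mu$ for each $\mu\in\cc^n$.
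\end{proof}

\section{Linearization}\label{s:lin}
\noindent\emph{In this section $V_0,\ldots,V_r$ are Hilbert spaces, and $\partial_p(u):V_p\to V_{p-1}$ are bounded operators which form a complex. We also fix commuting chain maps $T_1(u),\ldots,T_n(u)$ of this complex. All these operators depend holomorphically on $u$ in a neighbourhood of the closed unit polydisc $\overline\dd{}^r$.}

\begin{notation}
Put $[p]:=\{1,\ldots,p\}$. For $J\subseteq[p]$, let $L_{p,J}$ be the subspace of $L^2(\mathbb T^r,V_p)$ consisting of the Fourier series $\sum x_\alpha u^\alpha$ in which $\alpha_j\ge0$ for all $j\notin J$.
\end{notation}

Operator functions which are holomorphic near $\overline\dd{}^r$ act on these spaces by multiplication. The space $L_{p,\emptyset}$ is the $V_p$-valued Hardy space. For $j\in J$ and $|c|<1$, the operator $u_j-c$ is invertible on $L_{p,J}$.

Let $e_J$ be the standard basis of the exterior algebra. Define
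\[
Y_k:=\bigoplus_{J\subseteq[p],\ p-|J|=k}L_{p,J}\,e_J .
\]
For $x\in L_{p,J}$ put
\[
D'(xe_J):=(-1)^p\sum_{j=1}^px\,e_j\wedge e_J,\qquad
D''(xe_J):=\begin{cases}(\partial_px)\,e_J&\text{if }p\notin J,\\0&\text{if }p\in J.\end{cases}
\]
The map $D'$ preserves $p$, while $D''$ lowers $p$ by one. Both have square zero. They anticommute: for $p\in J$ both products vanish on $xe_J$, and for $p\notin J$ they equal $\sum_{j<p}(\partial_px)\,e_j\wedge e_J$ with opposite signs.

Thus $Y$ is a complex of Hilbert spaces in degrees $0,\ldots,r$, with differential $D:=D'+D''$. The multiplication operators $T=(T_1,\ldots,T_n)$ act on it as commuting chain maps. The projection
\[
\pi:Y\to(L_{\bullet,\emptyset},\partial)
\]
is a chain map which commutes with $T$. Its kernel is the sum of the terms with $J\ne\emptyset$.

\begin{lemma}\label{l:lin}
The complex $Y$ is exact in positive degrees, and $DY_1$ is closed in $Y_0$.
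\end{lemma}
\begin{proof}
Fix $p$ and consider the column $\bigoplus_JL_{p,J}e_J$ with the differential $D'$. It is an orthogonal sum over the Fourier indices $\alpha$. With $I(\alpha):=\{j\mid\alpha_j<0\}$, the summand at $\alpha$ is
\[
V_pu^\alpha\ot\operatorname{span}\{e_J\mid I(\alpha)\subseteq J\subseteq[p]\}.
\]
This is zero unless $I(\alpha)\subseteq[p]$. If there is a $j\in[p]\setminus I(\alpha)$, then $(-1)^p$ times interior multiplication by $e_j$ is a contracting homotopy of norm at most one. If $I(\alpha)=[p]$, the summand lies in degree $0$. So the column is the sum of a contractible complex and a closed subspace $W_p\subseteq Y_0$.

Filter $Y$ by $p$. The long exact sequences show that $H_k(Y)=0$ for $k>0$ and that $W:=\bigoplus_pW_p$ maps bijectively onto $H_0(Y)$. Thus the closed subspace $W$ is an algebraic complement of $DY_1$. The range of a bounded operator is closed whenever it has a closed complement.
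\end{proof}

\begin{notation}\label{n:lin}
Let $A$ be the commuting tuple induced by $T$ on the Hilbert space $\cH:=Y_0/DY_1$.
\end{notation}

The sequence $0\to Y_r\to\cdots\to Y_0\to\cH\to0$ is exact, and it splits as a sequence of Hilbert spaces. It therefore remains exact when we pass to germs of vector valued holomorphic functions. We obtain
\begin{equation}\label{eq:lin}
K(A-\mu,\cH)\simeq K(T-\mu,Y),\qquad\cK_\mu(\cH)\simeq\cK_\mu(Y)
\end{equation}
for all $\mu\in\cc^n$, where $\cK_\mu(Y):=K(z-T,\cO^Y_\mu)$.

The simplest choice of $T$ already gives a global statement.

\begin{theorem}\label{t:lin}
Let $0\to V_n\to\cdots\to V_0\to0$ be a complex of Hilbert spaces whose differential $\partial(u)$ is holomorphic near $\overline\dd{}^n$. Then there is an $n$-tuple $A$ of commuting contractions on a Hilbert space $\cH$ such that
\[
H_k(A-\mu,\cH)\cong H_k(V,\partial(\mu))\qquad\text{for all }\mu\in\dd^n\text{ and all }k.
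\]
\end{theorem}
\begin{proof}
Take $r=n$ and $T_j(u)=u_j$. The complex $K(u-\mu,L_{p,J})$ is exact for $J\ne\emptyset$. For $J=\emptyset$ it resolves $V_p$ through evaluation at $\mu$. So $\pi$ followed by evaluation gives a quasi-isomorphism $K(T-\mu,Y)\to(V,\partial(\mu))$. Now use \eqref{eq:lin}.
\end{proof}

\section{The realization theorem}\label{s:real}
\noindent\emph{In this section $R:=\cO_0$, and $F$ and $g:U\to\cc^m$ are as in Theorem \ref{t:D}.}
\medskip

When $0$ is not an isolated zero of $g$, the zero set of $g$ meets the boundary of every small polydisc. We must then keep the spectrum away from these boundary points. To do so we first rewrite $F$ as a shorter complex in fewer variables.

\begin{lemma}\label{l:short}
There are $r\le n$, elements $f_1,\ldots,f_r\in(g)$ and a complex $G\simeq F$ of $R$-modules in degrees $0,\ldots,r$ with the following property. Each $G_p$ is finite free over $S:=\cc\{u_1,\ldots,u_r\}$, where $S$ acts through $u\mapsto f$.
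\end{lemma}
\begin{proof}
Let $I$ be the annihilator of $H(F)$ and put $r:=\dim R/I$. By (K2) the ideal $(g)+I$ is $\fm$-primary. We can thus choose a system of parameters $f_1,\ldots,f_r\in(g)$ for $R/I$. The dimension inequality in a regular local ring \cite[Chapter V]{Ser} gives $\dim R/(f)\le n-r$. So there are $h_1,\ldots,h_{n-r}\in I$ such that $f\op h$ is a system of parameters for $R$.

Let $N$ be the quotient of $F$ by a maximal exact subcomplex. Then $N\simeq F$, and $N$ has no nonzero exact subcomplex. We show by descending induction on $k$ that a power of $I$ annihilates $N_k$. If this holds for $N_{k+1}$, then a power of $I$ annihilates the cycles in $N_k$. By the Artin--Rees lemma, $I^cN_k$ contains no nonzero cycle when $c$ is large. Then $I^cN_k\to\partial(I^cN_k)$ is an exact subcomplex, so $I^cN_k=0$.

After replacing the $h_i$ by powers, we may therefore regard $N$ as a complex over $Q:=R/(h)$. The ring $Q$ is Cohen--Macaulay with system of parameters $f$, so it is finite free over $S$. Choose a quasi-isomorphism $G'\to N$, where $G'$ is a possibly unbounded complex of finite free $Q$-modules in nonnegative degrees. Then $H(G'/uG')\cong H(f,F)$, and this module has finite length.

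Let $q$ be the largest degree with $H_q(f,F)\ne0$. Then $H_{q+n}(z\op f,F)$ is the socle of $H_q(f,F)$, which is nonzero. On the other hand, $K(z\op f,F)\simeq K(f,F/\fm F)$ lies in degrees at most $n+r$, because $F$ lies in degrees at most $n$. Hence $q\le r$.

Over $S$, the complex $G'$ is thus the sum of a minimal complex in degrees $0,\ldots,r$ and a contractible free complex. Put $G_p:=G'_p$ for $p<r$ and $G_r:=G'_r/\partial G'_{r+1}$. These $R$-modules are finite free over $S$, and $G'\to G$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
\emph{Step 1. The tuple.} Take $f$ and $G$ from Lemma \ref{l:short}. (If $r=0$, the tuples $f$ and $u$ are empty and the argument is unchanged.) Shrink $U$ to a polydisc on which the components of $f$ are holomorphic linear combinations of those of $g$.

Write $G_p=S\ot V_p$ with $V_p$ a finite dimensional Hilbert space. Let $\partial(u)$ be the matrix of the differential, and let $T_i(u)$ be the matrix of multiplication by $z_i$.

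The matrices $T_i(0)$ are nilpotent. Hence, for every $\rho>0$, there is a constant $c$ such that $\|T(u)^\alpha\|\le c\rho^{|\alpha|}$ for all $\alpha$ and all $u$ in a neighbourhood of $0$. So each $\varphi\in R$ gives a holomorphic matrix germ $\varphi(T(u))$.

This germ is the matrix of multiplication by $\varphi$. Indeed, the two actions of $R$ on $G_p$ agree on polynomials, and under both of them $\fm^j$ maps $G_p$ into $\fm^jG_p$. They coincide by Krull's intersection theorem. In particular
\begin{equation}\label{eq:fT}
f(T(u))=u .
\end{equation}

After multiplying $f$ by a large constant, we may assume that for all $u$ near $\overline\dd{}^r$ the matrices are holomorphic, $\Sp(T(u))\subseteq U$, and \eqref{eq:fT} holds. Let $A$ and $\cH$ be given by Notation \ref{n:lin}.

\emph{Step 2. The spectrum.} Put $\Sigma:=\bigcup_{u\in\overline\dd{}^r}\Sp(T(u))\subseteq U$. If $\mu\notin\Sigma$, then $K(T(u)-\mu,V_p)$ is exact for all $u$ in a slightly larger polydisc. By Cartan's Theorem B it has a holomorphic contracting homotopy there, and this homotopy acts on each $L_{p,J}$. So the spectrum of $T$ on each $L_{p,J}$ lies in $\Sigma$. By \eqref{eq:lin}, $\Sp(A)\subseteq\Sigma$.

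If $\mu\in\Sp(T(u))$, then $f(\mu)=u$ by \eqref{eq:fT}. Since $T(0)$ is nilpotent, $f$ has no zero in $\Sigma\setminus\{0\}$. Hence neither has $g$.

\emph{Step 3. The terms with $J\ne\emptyset$.} Write $f_j=\sum_iz_ib_{ij}$ with $b_{ij}\in\cO(U)$. Then $u_j=\sum_iT_i(u)b_{ij}(T(u))$, so $u_j$ annihilates $H(T,L_{p,J})$ by (K1). But $u_j$ is invertible on $L_{p,J}$ when $j\in J$. Thus $T$ is invertible on $L_{p,J}$ for $J\ne\emptyset$, and $\cK_0(L_{p,J})$ is exact. Together with \eqref{eq:lin} this gives
\[
\cK_0(\cH)\simeq\cK_0(Y)\simeq\cK_0(L_{\bullet,\emptyset}).
\]

\emph{Step 4. The Hardy terms.} Put $L:=L_{p,\emptyset}$. Evaluation at a point $u\in\dd^r$ intertwines $T$ with $T(u)$. By \eqref{eq:fT}, $f(T)$ is therefore the tuple of coordinate shifts on $L$. Its homology is $V_p$, in degree $0$.

By Step 2 and Proposition \ref{p:loc}, $H(f,\cK_0(L))$ is concentrated in degree $0$ and has dimension $\dim V_p$. By Corollary \ref{c:loc} and Theorem \ref{t:known}, $H(\cK_0(L))$ is finitely generated.

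Define
\[
\sigma:\cO_0^L\to G_p,\qquad\sum_\alpha z^\alpha x_\alpha\mapsto\sum_\alpha T(u)^\alpha x_\alpha(u).
\]
The series converges for small $u$, by the estimate in Step 1. The map $\sigma$ is $R$-linear and vanishes on the range of each $z_i-T_i$. So it defines a chain map $\cK_0(L)\to G_p$. It is surjective, since its image contains $V_p$.

Now $H(f,G_p)$ is also concentrated in degree $0$, with dimension $\dim V_p$. The map induced by $\sigma$ on $H(f,\cdot)$ is surjective in degree $0$, hence bijective in all degrees. By (K2) the mapping cone of $\sigma$ is exact.

The maps $\sigma$ commute with $\partial$. Filtering by $p$, we get $\cK_0(L_{\bullet,\emptyset})\simeq G$. Hence $\cK_0(\cH)\simeq F$.

\emph{Step 5. Conclusion.} Since $F\ne0$ is minimal, \eqref{eq:fibre} shows that $0\in\Sp(A)$ and that $A$ is Fredholm with local model $F$. By Step 2, $Z(g)=\{0\}$. Proposition \ref{p:loc} gives $H(g(A),\cH)\cong H(g,F)$, so $g(A)$ is Fredholm.
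\end{proof}

\section{Applications}\label{s:app}
\subsection{Optimality}
\begin{proof}[Proof of the converse in Theorem \ref{t:A}]
The hypotheses say that
\[
B=E+(1+t)\sum_{k<n}q_kt^k,\qquad P=dE+(1+t)\sum_{k<n}q'_kt^k,
\]
with integers $0\le q_k\le q'_k\le dq_k$. Write each $q'_k$ as a sum of $q_k$ integers $a_{k,i}\in\{1,\ldots,d\}$.

Let $F$ be the direct sum of a free complex with zero differential and with ranks given by $E$, and of the complexes
\[
\cO_0\xrightarrow{\ z_1^{a_{k,i}}\ }\cO_0\qquad\text{in degrees }k+1\text{ and }k.
\]
Take $g:=(z_1^d,z_2,\ldots,z_n)$. Then $H(g,F)$ is the homology of $F\ot_{\cO_0}\cc[z_1]/(z_1^d)$. Each displayed complex contributes $a_{k,i}(1+t)t^k$ to $P(g,F)$, so $P(g,F)=P$. The tuple provided by Theorem \ref{t:D} has the required invariants.
\end{proof}

The bounds in Theorem \ref{t:B}(3) and (4) are attained for every symbol. For (3), take $X=\cc$ and $A=\la$. For (4), take the coordinate multipliers on the Hardy space of a small polydisc around $\la$, where $B_\la=E_\la=1$.

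The upper bound in (4) has no analogue at a zero which is not isolated. Indeed, on $X=\cO_0/(z_1^j,\ldots,z_n^j)$ the coordinate multipliers have $B_0=(1+t)^n$ for all $j$, whereas $\dim X/gX\to\infty$ as $j\to\infty$.

\subsection{Joint torsion}
Let $h=(h_1,\ldots,h_{n-1})$, $f_1$ and $f_2$ act as commuting chain maps on a bounded complex $C$, and suppose that $H(h\op f_1,C)$ and $H(h\op f_2,C)$ are finite dimensional. The long exact sequences of $f_2$ on the first space and of $f_1$ on the second give two trivializations of the determinant line of $H(h\op f_1\op f_2,C)$. Their quotient, with the signs of \cite{KN20}, is the joint torsion $\JT(K(h,C);f_1,f_2)\in\cc^*$.

The main theorem of \cite{KN20} is the following. Let $A$ act on a Hilbert space $\cH$, let the symbols be holomorphic near $\Sp(A)$, and suppose that both tuples $(h\op f_i)(A)$ are Fredholm. Then
\begin{equation}\label{eq:JT}
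\JT(K(h,\cH);f_1,f_2)=\prod_{\la\in Z(h\op f_1f_2)}c_\la(h;f_1,f_2)^{B_\la(-1)} .
\end{equation}
The tame symbol $c_\la(h;f_1,f_2)$ depends only on the germs at $\la$, and a factor with exponent zero is read as $1$. In the introduction to the arXiv version of that paper, it is conjectured that each factor is the joint torsion of the localized module.

\begin{theorem}\label{t:torsion}
Let $A$ act on a Banach space $X$, and suppose that $(h\op f_1)(A)$ and $(h\op f_2)(A)$ are Fredholm. Then, for each $\la\in Z(h\op f_1f_2)$,
\[
\JT(K(h,X_\la);f_1,f_2)=c_\la(h;f_1,f_2)^{B_\la(-1)} .
\]
\end{theorem}
\begin{proof}
Call a chain map \emph{admissible} if it commutes with $h$, $f_1$ and $f_2$ and induces isomorphisms on $H(h\op f_i,\cdot)$ for $i=1,2$. The long exact sequences are natural, so admissible maps preserve joint torsion.

Let $U\supseteq\Sp(A)$ be an open set on which the symbols are holomorphic, and let $\fp\subseteq\cO(U)$ be the ideal of $\la$. Let $C\subseteq\Gamma(U,\cD)$ be the subcomplex formed by the terms of positive degree and the cycles of degree $0$. By Theorem \ref{t:known}(2), both $C\to\Gamma(U,\cD)$ and $C\to X$ are $\cO(U)$-linear quasi-isomorphisms.

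Let $F$ be the local model at $\la$. By Proposition \ref{p:loc} and Corollary \ref{c:loc}, all the maps
\[
X_\la\leftarrow X_\fp\leftarrow C_\fp\rightarrow\cD_\la\leftarrow\cK_\la\leftarrow F
\]
are admissible. Hence $\JT(K(h,X_\la);f_1,f_2)=\JT(K(h,F);f_1,f_2)$.

By (K2), $H(h\op f_1f_2,F)$ is finite dimensional. Theorem \ref{t:D} gives a tuple $A'$ on a Hilbert space $\cH'$ with spectrum in $U$, with local model $F$ at $\la$, and such that $h\op f_1f_2$ has no other zero on $\Sp(A')$. By Proposition \ref{p:loc}, both tuples $(h\op f_i)(A')$ are Fredholm and $\cH'\to\cH'_\la$ is admissible.

The first part of the proof, applied to $A'$, now shows that
\[
\JT(K(h,\cH');f_1,f_2)=\JT(K(h,F);f_1,f_2).
\]
Finally apply \eqref{eq:JT} to $A'$. There is only one factor, and $A$ and $A'$ have the same polynomial $B_\la$.
\end{proof}

\subsection{The case $m>n$}\label{ss:BEH}
At an isolated zero with $m>n$, Theorem \ref{t:B} gives two separate lower bounds. It is natural to ask whether they combine into
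\begin{equation}\label{eq:hybrid}
\Delta_\la(g)E_\la+(1+t)^{m-n}(B_\la-E_\la)\ \preceq\ P_\la(g).
\end{equation}
For $m=n$ this is the lower bound in Theorem \ref{t:A}. We have neither proved nor disproved it for $m>n$. The next proposition indicates the difficulty.

\begin{prop}
Let $g$ have an isolated zero at $0\in\cc^n$. Suppose that \eqref{eq:hybrid} holds at $0$ for all Hilbert space tuples $A$ with $g(A)$ Fredholm. Then
\[
\dim\operatorname{Tor}_j^{\cO_0}(\cO_0/(g),\cc)\ge\binom nj\qquad\text{for all }j.
\]
\end{prop}
\begin{proof}
Put $\ell:=\dim\cO_0/(g)$, and let $\rho_j$ be the rank of the $j$th differential of $K(z,\cO_0/(g))$. For $0\le j<n$, apply Theorem \ref{t:D} to the complex $K_{j+1}(z,\cO_0)\to K_j(z,\cO_0)$, placed in degrees $1$ and $0$. Its differential has generic rank $\binom{n-1}j$. The constant terms in \eqref{eq:hybrid} give
\[
\ell\left(\binom nj-\binom{n-1}j\right)+\binom{n-1}j\le\ell\binom nj-\rho_{j+1}.
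\]
Thus $\rho_{j+1}\le(\ell-1)\binom{n-1}j$. The dimension of $\operatorname{Tor}_j$ is $\ell\binom nj-\rho_j-\rho_{j+1}$, which is therefore at least $\binom nj$.
\end{proof}

The conclusion is the Buchsbaum--Eisenbud--Horrocks conjecture \cite{BE} for the module $\cO_0/(g)$. To our knowledge it is open for general $g$.

\end{document}
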